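# A short proof of the structure theorem for the planar biharmonic Alt–Caffarelli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamboley and Nahon described the free boundary of planar minimizers of $\int(|\Delta u|^2+\chi_{\{u\ne0\}})$ by means of an epiperimetric inequality. We give a short, self-contained proof of their theorem that uses neither an epiperimetric inequality nor an improvement of flatness. Flat points are treated by the maximum principle, corners by a conserved contour integral, and points of density one by rotation invariance. The proof also shows that the blow-up at a junction point has coefficient $\pm1$, which answers a question of theirs.

## 1. Introduction

Let $D\subset\mathbb R^2=\mathbb C$ be open, and write $z=x+iy$. A function $u\in H^2_{\rm loc}(D)$ is a *minimizer* if
$$E(u;D'):=\int_{D'}\big(|\Delta u|^2+\chi_{\{u\neq0\}}\big)\le E(w;D')$$
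whenever $w\in H^2_{\rm loc}(D)$ and $\{w\ne u\}\Subset D'\Subset D$. Minimizers are $C^1$, and we put
$$\Omega=\{u\ne0\}\cup\{\nabla u\ne0\},\qquad Z=D\setminus\Omega,\qquad \Gamma=D\cap\partial\Omega .$$
The rescalings $u_{p,r}(z)=r^{-2}u(p+rz)$ are again minimizers. Let $t_1\approx1.43\pi$ be the solution of $\tan t=t$ in $(\pi,2\pi)$.

**Theorem.** *Every minimizer belongs to $C^{1,1}_{\rm loc}(D)$, and $\Gamma=\mathcal R\sqcup\mathcal A\sqcup\mathcal N\sqcup\mathcal J$, where:*

1. *$\mathcal R$ is the set of points near which $\Omega$ is, after a rotation, the epigraph of an analytic function. It is relatively open in $\Gamma$. The function $u|_\Omega$ is analytic up to $\mathcal R$, and the trace of $\Delta u|_\Omega$ on $\mathcal R$ takes values in $\{-1,1\}$.*
2. *$\mathcal A$ is discrete. Near $p\in\mathcal A$, the set $\Gamma\setminus\{p\}$ consists of two arcs of $\mathcal R$ on which $\Delta u$ has opposite signs. They are $C^1$ up to $p$, where $\Omega$ has opening $t_1$.*
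3. *$\mathcal N$ is the set of points of $\Gamma$ near which $u$ is biharmonic. It is a disjoint union of isolated points and of analytic curves on which $|\Delta u|\ge1$.*
4. *$\mathcal J$ is the set of points $p$ such that $|\{u=0\}\cap B_r(p)|>0$ for all $r>0$ and $u_{p,r}$ converges in $H^2_{\rm loc}(\mathbb R^2)$, as $r\to0$, to $c(\nu\cdot z)^2/2$ with $|\nu|=1$ and $|c|\ge1$. At these points, in fact, $|c|=1$.*

### Previous results

Grunau and Müller [GM1] proved that minimizers are $C^{1,\alpha}$ for all $\alpha<1$. The structure of $\Gamma$ is the main theorem of Lamboley and Nahon [LN, §1.3]. Their statement has $C^{1,\alpha}$ in place of $C^{1,1}$ and does not include $|c|=1$. It also allows a fifth set $\mathcal E$ of "explosion points", at which $\|u_{p,r}\|_{H^1(B_1)}\to\infty$. The Theorem above therefore contains theirs, with $\mathcal E=\emptyset$.

The proof in [LN] starts from the monotonicity formula of Dipierro, Karakhanyan and Valdinoci [DKV]. Its core is an epiperimetric inequality at the openings $\pi$, $t_1$ and $2\pi$, obtained from a chain of competitors built in one-dimensional buckling eigenbases. This is followed by an iteration, a sliding-cone argument and a conformal hodograph bootstrap.

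De Philippis, Hirsch and Nahon [DHN] have since proved $C^{1,1}$ regularity for a general class of problems. Their result gives $\mathcal E=\emptyset$ and the existence of blow-ups, but it does not replace the steps just listed. I know of no other proof of the structure theorem.

### What is new

Those steps are replaced here by three direct arguments.

* **Flat points (§4).** Near such a point, $|u|^{1/4}$ is a barrier for the Laplacian in $\Omega$. The maximum principle, applied to $|\Delta u|-1$ and then to $\log|4u_{zz}|$, makes $D^2u$ continuous up to $\Gamma$. An explicit Schwarz function gives analyticity.
* **Corners (§5).** An explicit closed $1$-form vanishes along both edges. The argument of its integral across $\Omega$ determines the direction of the corner.
* **Points of density one (§6).** The first variation under rotations shows that the angular velocity of the rescalings is quadratic in a square-integrable error.

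The equality $|c|=1$, posed as an open problem in [LN], appears to be new. The separate theorems of [LN] on rates of convergence and on quasi-minimizers are not needed, and are not reproved here.

The preliminary material in §§2–3 is essentially known, but is proved in full. Lemmas 1 and 2 follow the idea of [ALS] and [DHN] that a large Hessian forces the zero set to decay; Lemma 1 identifies the threshold. The monotonicity formula is that of [DKV], in the cylindrical coordinates of [LN], and the list of cones is from [LN]. Deducing flatness at all scales from a density gap is standard; see for example [MTV]. Schwarz functions are classical for the obstacle problem [S], and Richardson [R] solved a problem with the same boundary condition for Stokes flow. Inequality (6.2) is related to the minimality argument in [GM2].

We use only textbook facts about Sobolev functions, interior elliptic estimates, the maximum principle and Schwarz reflection.

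**Notation.** Matrices carry the Frobenius norm. We write $B_r=B_r(0)$, $u_r=u_{0,r}$ and $\chi=\chi_{\{u\ne0\}}$. Recall that $\nabla u$ and $D^2u$ vanish a.e. on $\{u=0\}$.

## 2. Basic estimates

Take any point of $D$ as origin. For $B_r\Subset D$, let $H_r$ be the biharmonic function with $u-H_r\in H^2_0(B_r)$, and put
$$m(r)=|\{u=0\}\cap B_r|,\qquad \lambda(r)=m(r)/|B_r|,\qquad A(r)=D^2H_r(0).$$
Comparing $u$ with $H_r$ gives
$$\int_{B_r}|D^2(u-H_r)|^2=\int_{B_r}|\Delta(u-H_r)|^2=\int_{B_r}\big(|\Delta u|^2-|\Delta H_r|^2\big)\le m(r).\tag{2.1}$$
In particular, $u$ is biharmonic in $B_r$ if $m(r)=0$.

For $\rho<r$, the function $H_\rho-H_r$ is the biharmonic replacement of $u-H_r$ in $B_\rho$. Hence $\int_{B_\rho}|D^2(H_\rho-H_r)|^2\le m(r)$, and interior estimates give
$$|D^2(H_\rho-H_r)|+t\,|D^3(H_\rho-H_r)|\le C\sqrt{m(r)}/t\quad\text{in }B_{\rho-t}.\tag{2.2}$$
In particular,
$$|A(r/2)-A(r)|\le C\sqrt{\lambda(r)}.\tag{2.3}$$

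**Lemma 1.** *For each $\ell>1$ there is $C_\ell$ with the following property. If $|D^2H_r|\ge\ell+C_\ell\sqrt{\lambda(r)}$ in $B_{r/2}$, then $m(r/4)=0$.*

*Proof.* Let $r=r_0=1$, $\kappa=\ell^{-1/2}$, and $r_j=(1+\kappa^{j-1})/4$ for $j\ge1$. We prove by induction that $|D^2H_{r_j}|\ge\ell$ in $B_{r_{j+1}}$. This holds for $j=0$.

Suppose it holds for $j\le n$. Restricting the first integral in (2.1) to $\{u=0\}$ gives $\ell^2m(r_{j+1})\le m(r_j)$ for these $j$. So $\sqrt{m(r_j)}\le\kappa^{2j}\sqrt{m(1)}$. By (2.2), in $B_{r_{n+2}}$,
$$|D^2(H_{r_{n+1}}-H_1)|\le\sum_{j\le n}\frac{C\sqrt{m(r_j)}}{r_{j+1}-r_{j+2}}\le\frac{4C\sqrt{m(1)}}{(1-\kappa)^2}=:C_\ell\sqrt{\lambda(1)}.$$
This closes the induction. Finally, $m(1/4)\le m(r_j)\to0$. ∎

**Lemma 2.** *$u\in C^{1,1}_{\rm loc}(D)$, and $u$ is biharmonic in $\Omega$.*

*Proof.* Let $B_R\Subset D$, $r_k=2^{-k}R$ and $a_k=r_k\sup_{B_{r_k/2}}|D^3H_{r_k}|$. By (2.2), $a_{k+1}\le a_k/2+C$. Thus $|A(R)|$ and all the $a_k$ are at most
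$$K=C\big(1+R^{-1}\|D^2u\|_{L^2(B_R)}\big).$$
Suppose $|A(r_k)|>K+2+C_2$ for some $k$, and take the first such $k$. By Lemma 1, $u$ is biharmonic in $B_{r_{k+2}}$, so $A(r_j)$ is constant for $j\ge k+2$. Whether or not such a $k$ exists, (2.3) gives $\sup_j|A(r_j)|\le CK$.

Hence $|D^2H_{r_j}|\le CK$ in $B_{r_j/2}$. By (2.1), the mean of $|D^2u|^2$ over this disc is at most $CK^2$. The origin was arbitrary, so Lebesgue's differentiation theorem proves the first claim. The second follows from (2.1), since $\{u=0\}\cap\Omega$ is null. ∎

**Lemma 3.** *If $0\in\overline\Omega$ and $|D^2u|\le M$ in $B_r\subset D$, then $|\Omega\cap B_r|\ge c(M)r^2$, where $c(M)>0$.*

*Proof.* By approximation we may assume $0\in\Omega$. Put $\mu(r)=r^{-2}|\Omega\cap B_r|$, and suppose that $\mu(1)=t^2$ with $t\le1/8$. Every point of $B_{1/2}$ is then within distance $t$ of $Z$, so $|\nabla u|\le Mt$ and $|u|\le Mt^2$ there.

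Some annulus $B_{\rho+t}\setminus B_\rho\subset B_{1/2}\setminus B_{1/4}$ meets $\Omega$ in area at most $8t^3$. Multiply $u$ by a cutoff that rises from $0$ to $1$ across this annulus. In the annulus, the Laplacian of the product is bounded by $CM\chi$. Minimality gives $|\Omega\cap B_{1/4}|\le CM^2t^3$.

After scaling, $\mu(r/4)\le CM^2\mu(r)^{3/2}$ whenever $\mu(r)\le1/64$. If $\mu(r)$ were too small, we would get $\mu(4^{-k}r)\to0$. This is impossible because $\Omega$ is open. ∎

We say that $u_k\to U$ *strongly* if $u_k\to U$ in $C^1_{\rm loc}\cap H^2_{\rm loc}$ and $\chi_{\{u_k\ne0\}}\to\chi_{\{U\ne0\}}$ in $L^1_{\rm loc}$.

**Lemma 4.** *A sequence of minimizers $u_k$ bounded in $C^{1,1}$ on a disc has a subsequence converging strongly to a minimizer $U$. Along this subsequence:*

* *the convergence is smooth on compact subsets of $\Omega(U)$;*
* *$u_k$ vanishes, for large $k$, on any compact subset of $\operatorname{int}Z(U)$;*
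* *limits in the disc of points of $\Gamma(u_k)$ lie in $\Gamma(U)$.*

*Proof.* Extract a $C^1$ limit $U$. Let $\{w\ne U\}\Subset B_\rho\Subset B_R$, and let $\zeta\in C_c^\infty(B_R;[0,1])$ equal $1$ on $B_\rho$. Compare $u_k$ with $\zeta w+(1-\zeta)u_k$. In $B_R\setminus B_\rho$ the Laplacian of this function is bounded by $C+o(1)$, with $C$ independent of $\zeta$. Letting $k\to\infty$ and then $R\downarrow\rho$ gives
$$\limsup_k E(u_k;B_\rho)\le E(w;B_\rho).$$
Both terms of $E$ are lower semicontinuous, so $U$ is a minimizer. Taking $w=U$ shows that both terms converge separately, which gives strong convergence. The remaining claims follow from Lemmas 2 and 3. ∎

## 3. Blow-ups

### First variations

For a test vector field $\phi$, the derivative of $E(u\circ(\mathrm{id}+t\phi))$ at $t=0$ is
$$\int\Big[2\Delta u\,(2D^2u:D\phi+\nabla u\cdot\Delta\phi)-|\Delta u|^2\operatorname{div}\phi\Big]-\int\chi\operatorname{div}\phi.\tag{3.1}$$
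The first integral is a continuous quadratic form on $H^2$. For smooth $u$, differentiating under the integral sign shows that it equals $2\int(\phi\cdot\nabla u)\Delta^2u$. Using also the variations $(1+t\eta)u$, where $\eta$ is a test function, we see that a minimizer satisfies
$$2\int(\phi\cdot\nabla u)\,\Delta^2u=\int\chi\operatorname{div}\phi,\qquad\int\eta u\,\Delta^2u=0 .$$
Here and below, such integrals denote the continuous extensions of these quadratic forms to $H^2$. Identities between them can therefore be checked on smooth functions.

Write $z=e^{s+i\theta}$ and $u=e^{2s}v(s,\theta)$. Then
$$\Delta u=v_{ss}+4v_s+4v+v_{\theta\theta},\tag{3.2}$$
$$\Delta^2u\,dx\,dy=Lv\,ds\,d\theta,\qquad L=(\partial_s^2+\partial_\theta^2)\big((\partial_s+2)^2+\partial_\theta^2\big).$$
For a test function $\psi(s)$, take $\eta=e^{-2s}\psi$, and $\phi=i\eta z$ or $\phi=\eta z$. This gives
$$\iint\psi\,v\,Lv=0,\qquad\iint\psi\,v_\theta\,Lv=0,\qquad2\iint\psi\,v_s\,Lv=\iint\psi'\chi.\tag{3.3}$$

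### Monotonicity

Put $V(s)=\int(v_{ss}^2+v_{s\theta}^2)\,d\theta$. For smooth $v$, integration by parts in $\theta$ gives
$$2\int v_sLv\,d\theta=\frac d{ds}\int\Big(v_{\theta\theta}^2-4v_\theta^2-2v_{s\theta}^2-3v_{ss}^2+(\partial_s+2)^2(v_s^2)\Big)d\theta-8V.$$
Fix $\varphi\in C_c^\infty((-1,0))$ with $\varphi\ge0$ and $\int\varphi=1$, and define
$$W(u)=\iint\Big[\varphi\,\big(\chi+v_{\theta\theta}^2-4v_\theta^2-2v_{s\theta}^2-3v_{ss}^2\big)+(\varphi''-4\varphi'+4\varphi)\,v_s^2\Big].$$
This quantity is continuous under strong convergence. The last identity in (3.3) says that
$$\frac d{ds}W(u_{e^s})=8\int\varphi(t-s)V(t)\,dt\ \ge0.\tag{3.4}$$

Call a nonzero $2$-homogeneous minimizer a *cone*. Suppose $U$ is a minimizer in $\mathbb R^2$ with bounded Hessian, $0\in\Gamma(U)$, and $W(U_r)$ constant in $r$. Then $V=0$, so $v_s$ is constant. Since $v$ is bounded, $v_s=0$. Thus $U$ is a cone.

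**Lemma 5.** *Up to sign and rotation, a cone is one of the following:*

* *$u^{\rm I}=y_+^2/2$, with $W=\pi$;*
* *$u^{\rm II}=\frac{|z|^2}4\big(1-\cos2\theta-\frac{2\theta-\sin2\theta}{t_1}\big)\chi_{\{0<\theta<t_1\}}$, with $W=t_1$;*
* *a quadratic form, with $W=2\pi$.*

*If $cy^2/2$ is a cone, then $|c|\ge1$.*

*Proof.* Let $U=|z|^2v(\theta)$ be a cone. If $|Z|=0$, then $U$ is biharmonic, hence smooth, hence a quadratic form.

Otherwise, each component of $\Omega$ is a sector, say $0<\theta<\gamma$ with $\gamma<2\pi$. There $v''''+4v''=0$, and $v=v'=0$ at both ends. Thus $v=a(1-\cos2\theta)+b(2\theta-\sin2\theta)$. The conditions at $\gamma$ have determinant $8\sin\gamma\,(\sin\gamma-\gamma\cos\gamma)$, so $\gamma\in\{\pi,t_1\}$. Since $|Z|>0$, there is only one sector, and $U=cu^{\rm I}$ or $U=cu^{\rm II}$.

In both cases $cu^{\rm I}$ is a minimizer, because it is the limit of $U_{1,r}$ as $r\to0$. For $cu^{\rm I}$ and $\phi=(0,\xi)$, the derivative (3.1) equals $(1-c^2)\int\xi(x,0)\,dx$. Hence $c^2=1$.

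For $cy^2/2$, apply the same variation to $cy_+^2/2$ alone, with $\xi\ge0$ and $t<0$. The supports of the two halves stay disjoint, and we get $c^2\ge1$.

Finally, $\int(v''^2-4v'^2)\,d\theta=0$ in all cases, by integration by parts. So $W(U)=\int\chi\,d\theta$. ∎

For $p\in\Gamma$, a *blow-up* at $p$ is a strong limit of $u_{p,r_k}$ with $r_k\to0$. By Lemmas 2 and 4, every sequence $r_k\to0$ has a subsequence along which such a limit exists. By (3.4), all blow-ups at $p$ are cones with the same value of $W$, namely
$$\Theta(p):=\lim_{r\to0}W(u_{p,r})\in\{\pi,t_1,2\pi\}.$$
In particular, $\Omega$ has density $\Theta(p)/2\pi$ at $p$.

## 4. Flat points

In $\Omega$, put $\delta=\operatorname{dist}(\cdot,\Gamma)$, $h=\Delta u$ and $q=4u_{zz}$. The pair $(h,q)$ determines $D^2u$, the function $h$ is harmonic, and
$$q_{\bar z}=h_z,\qquad 4\,du_z=q\,dz+h\,d\bar z.\tag{4.1}$$

**Proposition 6.** *For each $M$ there are $\varepsilon,C>0$ with the following property. Let $u$ be a minimizer in $B_2$ with $|D^2u|\le M$, $0\in\Gamma$ and $W(u)\le\pi+\varepsilon$. Then $\Theta=\pi$ on $\Gamma\cap B_\varepsilon$, and*
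$$|D^3u|\le C\delta^{-1/2}\ \text{ in }\Omega\cap B_\varepsilon,\qquad\operatorname*{osc}_{\Omega\cap B_r}D^2u\le C\sqrt r\ \text{ for }r\le\varepsilon.$$

*Proof.* **Step 1: compactness.** Let $u_k$ satisfy the hypotheses with $\varepsilon_k\to0$. Let $p_k\in\Gamma(u_k)$, with $p_k\to0$, and let $r_k\to0$. Along subsequences, $u_k$ and $(u_k)_{p_k,1}$ have the same strong limit, so $W((u_k)_{p_k,1})\to\pi$. For fixed $R>0$ and large $k$,
$$\pi\le\Theta(p_k)\le W\big((u_k)_{p_k,Rr_k}\big)\le W\big((u_k)_{p_k,1}\big).$$
Hence $\Theta(p_k)=\pi$ for large $k$. Moreover, every limit of $(u_k)_{p_k,r_k}$ is a cone with $W=\pi$, so it equals $\pm(\nu\cdot z)_+^2/2$ with $|\nu|=1$.

In particular, let $z_k\in\Omega(u_k)$ tend to $0$. Take for $p_k$ a nearest point of $\Gamma(u_k)$, and put $r_k=|z_k-p_k|$. The unit disc about $(z_k-p_k)/r_k$ lies in the rescaled set $\Omega$, so Lemma 4 forces $(z_k-p_k)/r_k\to\nu$. Near $\nu$ the convergence is smooth. Therefore the four quantities
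$$\sqrt{2|u|}/\delta,\qquad|\nabla u|/\delta,\qquad|h|,\qquad|q|,\tag{4.2}$$
computed for $u_k$ at $z_k$, tend to $1$.

It follows that there is $\rho=\rho(M)\in(0,\frac12)$ such that $W(u)\le\pi+\rho$ implies:

* (a) $\Theta=\pi$ on $\Gamma\cap B_\rho$.
* (b) The quantities (4.2) lie in $[0.95,1.05]$ on $\Omega\cap B_\rho$.
* (c) For each $r\le\rho$ there is a unit vector $\nu$ with $\big|\sqrt{2|u|}-(\nu\cdot z)_+\big|\le r/20$ in $B_r$.
* (d) $|h|$ and $|q|$ tend to $1$ at every point $p\in\Gamma\cap B_\rho$.

For (d), given $z_k\to p$ in $\Omega$, use (a) and apply the preceding paragraph to $u_k=u_{p,\sqrt{|z_k-p|}}$.

**Step 2: a barrier.** By (b), in $\Omega\cap B_\rho$,
$$\Delta|u|^{1/4}=\tfrac14|u|^{-7/4}\big(uh-\tfrac34|\nabla u|^2\big)\le-c\,\delta^{-3/2}$$
with $c>0$, because $uh<0.58\,\delta^2$ and $\frac34|\nabla u|^2>0.67\,\delta^2$. We deduce the following.

> $(*)$ Let $\sigma\le\rho$. Suppose $f\in C^2(\Omega\cap B_\sigma)$ tends to $0$ on $\Gamma\cap B_\sigma$ and satisfies $|f|+\delta^{3/2}|\Delta f|\le K$. Then $|\nabla f|\le C_\sigma K\delta^{-1/2}$ in $\Omega\cap B_{\sigma/4}$.

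Indeed, let $z_0\in\Omega\cap B_{\sigma/2}$. For $N=N(\sigma)$ large, the two functions
$$K\big(N|u|^{1/4}+16\sigma^{-2}|z-z_0|^2\big)\pm f$$
are superharmonic in $\Omega\cap B_{\sigma/4}(z_0)$ and nonnegative on its boundary. So $|f(z_0)|\le KN|u(z_0)|^{1/4}\le C_\sigma K\delta(z_0)^{1/2}$. The interior gradient estimate on discs of radius $\delta/2$ now gives $(*)$.

**Step 3: third derivatives.** Apply $(*)$ to $|h|-1$, which is harmonic by (b). With interior estimates, this gives
$$|\nabla h|+\delta|D^2h|\le C\delta^{-1/2}\quad\text{in }\Omega\cap B_{\rho/8}.$$
Also $|\nabla q|\le C/\delta$, since $q$ is bounded and biharmonic. By (4.1),
$$\Delta\log|q|=4\operatorname{Re}\Big(\frac{h_{zz}}q-\frac{h_zq_z}{q^2}\Big)=O(\delta^{-3/2}).$$
So $(*)$ applies to $\log|q|$ as well, and yields
$$\frac{q_z}q+\frac{h_{\bar z}}{\bar q}=2\,\partial_z\log|q|=O(\delta^{-1/2}).$$
Since $q_z=4u_{zzz}$ and $h_z=4u_{zz\bar z}$, we get $|D^3u|\le C\delta^{-1/2}$ in $\Omega\cap B_{\rho/32}$.

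**Step 4: oscillation.** Let $r\le\varepsilon:=\rho/64$ and $w=\sqrt{2|u|}$. By (b), $|\nabla w|\ge0.9$. Starting at any point of $\Omega\cap B_r$, follow the field $\nabla w/|\nabla w|$ for time $r$. At time $t$ we have $w\ge0.9t$, hence $\delta\ge t/2$. So the path stays in $\Omega\cap B_{2r}$, and $D^2u$ changes by at most $C\sqrt r$ along it.

By (c) at radius $2r$, the path ends in the convex set $\{z\in B_{2r}:\nu\cdot z>r/2\}$. By (b) and (c), this set lies in $\Omega\cap\{\delta\ge r/3\}$. So $D^2u$ oscillates by at most $C\sqrt r$ on it. ∎

**Proposition 7.** *Let $\Theta(p)=\pi$. Near $p$, the set $\Omega$ is a rotated analytic epigraph and $u|_\Omega$ extends analytically across $\Gamma$. The trace of $D^2u$ is $\pm\nu\otimes\nu$, where $\nu$ is the unit normal to $\Gamma$.*

*Proof.* By Proposition 6, applied to rescalings, $\Theta=\pi$ on $\Gamma$ near $p$, and $D^2u|_\Omega$ extends continuously to $\Gamma$ there. Its value at a point of $\Gamma$ is the Hessian $\pm\nu\otimes\nu$ of a blow-up at that point. Normalize so that $p=0$ and $u^{\rm I}$ is a blow-up at $0$. Then $h=1$ on $\Gamma$ near $0$, and $q(0)=-1$.

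*The boundary is a $C^1$ graph.* Choose a small square $(-r,r)^2$ in which

* $\{y<-r/4\}\subset Z$ and $\{y>r/4\}\subset\Omega$;
* $u_{\tau\tau}>0$ in $\Omega$ for every direction $\tau$ within angle $\pi/4$ of the vertical.

A segment in such a direction with both ends in $Z$ lies in $Z$, by Rolle's theorem applied to $u_\tau$. Hence $Z=\{y\le g(x)\}$ in the square, and $g$ is $1$-Lipschitz for $|x|<r/8$. Differentiating $u_y(x,g(x))=0$ gives $g'=-u_{xy}/u_{yy}$ a.e., so $g\in C^1$.

*Analyticity.* In $\Omega$ near $0$, let $F$ be holomorphic with $\operatorname{Re}F=h$. Since $F'=2h_z=O(\delta^{-1/2})$, the function $F$ is continuous up to $\Gamma$. By (4.1), the form
$$e^{F/2}(q\,dz+d\bar z)$$
is closed. It vanishes along $\Gamma$, where $h=1$ and $u_z=0$. So it has a primitive $\Phi$ that is $C^1$ up to $\Gamma$ and vanishes on $\Gamma$.

The function $S=\bar z-e^{-F/2}\Phi$ is then holomorphic and equals $\bar z$ on $\Gamma$. Moreover,
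$$S'=-q+\tfrac12F'\,(\bar z-S)=-q+O(\delta^{1/2}).\tag{4.3}$$
Thus $\zeta=(z+S)/2$ is $C^1$ up to $\Gamma$, with $\zeta'(0)=1$ and $\zeta=x$ on $\Gamma$. It maps a neighbourhood of $0$ in $\overline\Omega$ diffeomorphically onto one in the closed upper half-plane.

Let $z(\zeta)$ be its inverse. The holomorphic function $-i(z(\zeta)-\zeta)$ has the real boundary values $g$, so it extends by Schwarz reflection. Hence $g$ is analytic, and $\zeta$ and $S$ extend holomorphically across $\Gamma$. So does $F$, because $\operatorname{Re}F=1$ on $\Gamma$. By (4.3), both $h$ and $q$ extend analytically, and therefore so does $u$. ∎

## 5. Corners

**Proposition 8.** *If $\Theta(0)=t_1$, then near $0$ the set $\Gamma$ is as described in part 2 of the Theorem.*

*Proof.* **Step 1: two arcs.** Let $u_k=u_{r_k}\to U=\pm u^{\rm II}(e^{-i\theta_0}z)$ be a blow-up, and let $\xi$ be one of the two points of $\Gamma(U)\cap\partial B_1$. It lies in the closures of both $\Omega(U)$ and $\operatorname{int}Z(U)$. So there are points $\xi_k\in\Gamma(u_k)$ with $\xi_k\to\xi$.

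The point $\xi$ is flat for $U$, so we can fix $\rho$ with $W(U_{\xi,\rho})<\pi+\varepsilon$. Then Proposition 6 applies to $(u_k)_{\xi_k,\rho}$ for large $k$. Thus, in a fixed neighbourhood of $\xi$, all points of $\Gamma(u_k)$ are flat and
$$|D^3u_k|\le C\delta^{-1/2}.\tag{5.1}$$
The oscillation bound, together with smooth convergence inside $\Omega(U)$, gives
$$\lim_{t\to0}\ \limsup_{k\to\infty}\ \sup_{\Omega(u_k)\cap B_t(\xi)}|D^2u_k-D^2U(\xi)|=0,\tag{5.2}$$
where $D^2U(\xi)=\pm(i\xi)\otimes(i\xi)$ denotes the trace.

In particular, $\partial_\theta^2u_k\ne0$ on $\Omega(u_k)$ in a fixed neighbourhood of $\xi$. By Rolle's theorem, no component of $\Omega(u_k)\cap\partial B_1$ lies in that neighbourhood. With Lemma 4, this shows that $\Omega(u_k)\cap\partial B_1$ is a single arc. By (5.2) and Proposition 7, $\Gamma(u_k)$ meets $\partial B_1$ almost orthogonally, and hence only at the two ends of this arc.

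Every sequence $r_k\to0$ has a subsequence of this kind. So for small $r_0$,
$$\Omega\cap B_{r_0}=\{re^{i\theta}:0<r<r_0,\ \alpha(r)<\theta<\beta(r)\},$$
where $\alpha$ and $\beta$ are analytic and, as $r\to0$,
$$\beta-\alpha\to t_1,\qquad r\alpha'\to0,\qquad r\beta'\to0.$$
The trace of $h$ is constant on each edge. Since $\Delta u^{\rm II}=1-2\theta/t_1$, (5.2) shows that the two constants are opposite. Changing the sign of $u$ if necessary, assume $h=1$ on $\{\theta=\alpha\}$ and $h=-1$ on $\{\theta=\beta\}$.

Every blow-up is now of the form $u^{\rm II}(e^{-i\theta_0}z)$, with $e^{i\theta_0}=\lim e^{i\alpha(r_k)}$. It remains to show that $e^{i\theta_0}$ does not depend on the sequence. Then $\alpha$ and $\beta$ converge, and both edges are $C^1$ up to $0$.

**Step 2: a conserved integral.** The set $\Omega\cap B_{r_0}$ is simply connected. On it, let $F$ be holomorphic with $\operatorname{Re}F=h$, and put
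$$G=e^{it_1F/2},\qquad\omega_u=it_1Gq\,dz+\Big(G-\frac{\overline G}{\cos t_1}\Big)d\bar z .$$
This form is smooth up to the edges. It is closed, because $\partial_{\bar z}(it_1Gq)=it_1Gh_z=G'$.

On the edge where $h=\pm1$ we have $\overline G=e^{\mp it_1}G$, and $q\,dz=\mp d\bar z$ by (4.1). Along that edge, therefore,
$$\omega_u=G\Big(\mp it_1+1-\frac{e^{\mp it_1}}{\cos t_1}\Big)d\bar z=\pm iG\,(\tan t_1-t_1)\,d\bar z=0.$$
By Stokes' theorem, $I=\int_{\Omega\cap\partial B_r}\omega_u$ does not depend on $r$.

Rescaling $u$, or adding an imaginary constant to $F$, only multiplies the form by a positive number. Choose these constants so that the functions $F_k$ associated with $u_k$ converge locally in $\Omega(U)$ to a function $F$ associated with $U$. By (5.1), $|F_k'|\le C\delta^{-1/2}$ on the arc $\Omega(u_k)\cap\partial B_1$, where $\delta$ is comparable to the distance to the ends. So the $F_k$ are uniformly bounded on these arcs. By dominated convergence, there are numbers $\kappa_k>0$ with
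$$\kappa_kI\longrightarrow\int_{\Omega(U)\cap\partial B_1}\omega_U=e^{-i\theta_0}I_0,$$
where $I_0$ is the same integral for $u^{\rm II}$.

For $u^{\rm II}$ we have
$$F=1+\frac{2i}{t_1}\log z,\qquad G=\frac{e^{it_1/2}}z,\qquad it_1q=1-it_1-e^{-2i\theta}.$$
Using $e^{-it_1}/\cos t_1=1-it_1$, we find
$$I_0=2ie^{it_1/2}\int_0^{t_1}\big(1-it_1-e^{-2i\theta}\big)\,d\theta .$$
The integrand has real part $1-\cos2\theta\geq0$, so $I_0\ne0$. Hence $I\ne0$, and $\theta_0=\arg I_0-\arg I$ modulo $2\pi$. ∎

## 6. Points of density one

Let $\Theta(0)=2\pi$, and rescale so that $B_1\Subset D$. All blow-ups are nonzero quadratic forms, and $\lambda(r)\to0$. If $u_{r_k}\to P$, then $r_k^{-2}H_{r_k}(r_k\,\cdot)\to P$ in $H^2(B_1)$, hence smoothly inside $B_1$. In particular, $A(r_k)\to D^2P$.

**Lemma 9.** *If some blow-up $P$ is not of the form $\pm(\nu\cdot z)^2/2$ with $|\nu|=1$, then $u$ is biharmonic near $0$.*

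*Proof.* If $P$ has rank one, then $|D^2P|>1$ by Lemma 5. So Lemma 1 applies at the radius $r_k$ for large $k$.

If $P$ has rank two, choose $\sigma>0$ so that all matrices at distance at most $2\sigma$ from $D^2P$ are invertible. A nondegenerate quadratic form has no critical point other than $0$. So by compactness, for all small $r$,
$$|A(r)-D^2P|\le2\sigma\quad\Longrightarrow\quad B_r\setminus B_{r/2}\subset\Omega\quad\Longrightarrow\quad\lambda(r/2)=4\lambda(r).$$
Pick a small $r$ with $|A(r)-D^2P|\le\sigma$. If the first condition holds at the radii $2^{-j}r$ for all $j<n$, then (2.3) gives
$$|A(2^{-n}r)-A(r)|\le C\sum_{j<n}\sqrt{\lambda(2^{-j}r)}\le C\sqrt{\lambda(2^{-n}r)}\le\sigma .$$
By induction it holds for all $j$. Thus $B_r\setminus\{0\}\subset\Omega$, and $m(r)=0$. ∎

**Proposition 10.** *If every blow-up at $0$ is of the form $\pm(\nu\cdot z)^2/2$ with $|\nu|=1$, then the blow-up is unique.*

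*Proof.* Write $v=\sum_nc_n(s)e^{in\theta}$ for $s\le0$. The form $\pm(\nu\cdot z)^2/2$ has $c_0=\pm1/4$ and $c_2=\pm\bar\nu^2/8$. So as $s\to-\infty$ we have $|c_2|\to1/8$, and $c_0$, being continuous, tends to $1/4$ or to $-1/4$. We must show that $\arg c_2$ converges.

The function $v$ and its derivatives up to order two are bounded. By (3.4), $V$ is integrable on $(-\infty,0)$. It controls $\sum_n(|c_n''|^2+n^2|c_n'|^2)$. Put
$$X=|c_0'|^2+|c_1|^2,\qquad Y=|c_0'|^2+\sum_{n\ne0,\pm2}n^4|c_n|^2,\qquad\Lambda(s)=\lambda(e^s).$$

**Step 1: $Y$ is integrable.** We prove that for every $\epsilon\in(0,1)$,
$$\int_{-T}^0Y\le C+C\int_{-T}^0X,\qquad\int_{-T}^0X\le C_\epsilon+C\epsilon\int_{-T}^0\Lambda,\qquad\int_{-T}^0\Lambda\le C+C\int_{-T}^0Y.\tag{6.1}$$
The constants do not depend on $T$, and $C$ does not depend on $\epsilon$. Taking $\epsilon$ small then proves the claim.

*First inequality.* For smooth $v$,
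$$\int vLv\,d\theta=\int\big(v_{ss}^2+2v_{s\theta}^2+v_{\theta\theta}^2-4v_\theta^2-4v_s^2\big)d\theta+R_1'+R_2'',$$
where
$$R_1=\int(4vv_{ss}-2v_s^2-2v_\theta^2)\,d\theta,\qquad R_2=\int(vv_{ss}-v_s^2-v_\theta^2+2v^2)\,d\theta.$$
For our $v$, both $R_1$ and $R_2$ are bounded. In the first identity of (3.3), let $\psi$ be a cutoff of $[-T,0]$ with transitions of unit length. This gives
$$\int_{-T}^0\!\int\big(v_{\theta\theta}^2-4v_\theta^2-4v_s^2\big)\,d\theta\,ds\le C.$$
Since $n^4-4n^2\ge\frac59n^4$ for $|n|\ge3$, the inner integral is at least $Y-CX-4V$.

*Second inequality.* Let $r=e^s$ and $g(s)=|B_r|^{-1}\int_{B_r}|\Delta(u-H_r)|$. For small $r$ we have $\lambda(r)\le\epsilon$, and $|\Delta H_r|^2\ge e^{-\epsilon}$ in $B_{e^{-\epsilon}r}$. Thus the set $Z$ uses up almost all of the right side of (2.1):
$$\int_{\Omega\cap B_r}|\Delta(u-H_r)|^2\le m(r)-e^{-\epsilon}m(e^{-\epsilon}r).\tag{6.2}$$
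Also $\int_{Z\cap B_r}|\Delta(u-H_r)|\le m(r)$, by (2.1) and Cauchy–Schwarz. Hence, for $s$ sufficiently negative,
$$g(s)^2\le2\epsilon\Lambda(s)+2\big(\Lambda(s)-e^{-3\epsilon}\Lambda(s-\epsilon)\big).$$
Integrating gives $\int_{-T}^0g^2\le C_\epsilon+8\epsilon\int_{-T}^0\Lambda$.

By (3.2), the Fourier coefficients of $\Delta u$ are $h_n=c_n''+4c_n'+(4-n^2)c_n$. For $n=0,1$, put
$$J_n=\int_{s-1}^s\big(h_n(t)-e^nh_n(t-1)\big)\,dt .$$
The same expression vanishes for the harmonic function $\Delta H_r$, so $|J_n|\le Cg(s)$. On the other hand, $J_0=4c_0'(s)$ and $J_1=3(1-e)c_1(s)$, up to errors bounded by $C\int_{s-2}^s\sqrt V$. Therefore
$$X(s)\le Cg(s)^2+C\int_{s-2}^sV,$$
and the second inequality follows.

*Third inequality.* By (3.2), $\int(\Delta u-4c_0)^2\,d\theta\le C(Y+V)$. Since $\Delta u=0$ a.e. on $Z$ and $|4c_0|\to1$, for a.e. sufficiently negative $s$ we get
$$\pi(\Lambda'+2\Lambda)=\int(1-\chi)\,d\theta\le C(Y+V).$$
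Integrating in $s$ completes the proof of (6.1).

**Step 2: rotation.** By Step 1, $K(s)=\int_{s-1}^s(Y+V)$ is integrable on $(-\infty,0)$. Fix $s$ and write $v=P+w$, where
$$P(\theta)=c_0(s)+2\operatorname{Re}\big(c_2(s)e^{2i\theta}\big).$$
Then $LP=0$, and $\|w\|^2_{H^2}\le CK(s)$ on the cylinder $(s-1,s)\times\mathbb S^1$. The second identity of (3.3), with $\psi=\varphi(\cdot-s)$, gives
$$\Big|\iint\psi\,P_\theta\,Lv\Big|=\Big|\iint\psi\,w_\theta\,Lw\Big|\le CK(s).\tag{6.3}$$
Here we used the continuity of the quadratic form on $H^2$. Its norm does not depend on $s$, by translation invariance.

The second Fourier coefficient of $Lv$ is $(\partial^2-4)(\partial+4)c_2'$. Define
$$b(s)=\int\tilde\varphi(t-s)\,c_2(t)\,dt,\qquad\tilde\varphi=\tfrac1{16}(4-\partial^2)(4-\partial)\varphi .$$
Integrating by parts, the left side of (6.3) equals $128\pi\,\big|\operatorname{Im}\big(\overline{c_2(s)}\,b'(s)\big)\big|$. Since $\int\tilde\varphi=1$, we also have $|b-c_2|+|b'|\le C\sqrt K$. Therefore
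$$|\operatorname{Im}(\bar b\,b')|\le CK.$$
As $s\to-\infty$ we have $K\to0$, so $b-c_2\to0$ and $|b|\to1/8$. Hence $(\arg b)'=\operatorname{Im}(\bar b\,b')/|b|^2$ is integrable near $-\infty$. So $b$ converges, and $c_2$ converges with it. ∎

## 7. Proof of the Theorem

Lemma 2 gives $u\in C^{1,1}_{\rm loc}(D)$. Put $\mathcal R=\{\Theta=\pi\}$ and $\mathcal A=\{\Theta=t_1\}$. Proposition 7 gives the properties in part 1. Conversely, if $\Omega$ is an analytic epigraph near a point of $\Gamma$, then it has density $1/2$ there, so the point lies in $\mathcal R$. Proposition 8 gives part 2. The two arcs lie in different components of $\mathcal R$, because the trace of $\Delta u$ is locally constant on $\mathcal R$.

Let $\mathcal N$ be as in part 3, and let $p\in\mathcal N$. The blow-up at $p$ is the quadratic Taylor polynomial of $u$, so $D^2u(p)\ne0$ and $\Theta(p)=2\pi$. After a rotation, $u_{yy}(p)\ne0$. Near $p$, the set $\Gamma$ then lies in the analytic arc $\{u_y=0\}$.

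The restriction of $u$ to this arc either has an isolated zero at $p$ or vanishes identically. In the first case, $p$ is isolated in $\Gamma$. In the second, $\nabla u$ also vanishes on the arc, so the arc coincides with $\Gamma$ near $p$. Along it $D^2u$ has rank one, and $|\Delta u|\ge1$ by Lemma 5. This proves part 3.

Finally, put $\mathcal J=\{\Theta=2\pi\}\setminus\mathcal N$. If $p\in\mathcal J$, then $|\{u=0\}\cap B_r(p)|>0$ for all $r>0$, by (2.1). By Lemma 9 and Proposition 10, $u_{p,r}$ converges in $H^2_{\rm loc}(\mathbb R^2)$ to $\pm(\nu\cdot z)^2/2$ for some unit vector $\nu$. Conversely, a point with the properties in part 4 lies in $\Gamma$ and has $\Theta=2\pi$. It is not in $\mathcal N$, because the zero set of a nonzero analytic function is null. This proves part 4. ∎
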